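\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}

\newcommand{\qed}{\hfill $\Box$}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\T{{\mathbb T}}
\def\ord{\operatorname{ord}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Birational conjugacy of the cluster mutations of types $\boldsymbol{A^{(2)}_2\boxtimes X}$ and $\boldsymbol{A^{(1)}_1\boxtimes X}$ and their geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cartan matrix of finite type $X$ and rank $r$ determines cluster algebras of types $A^{(2)}_2\boxtimes X$ and $A^{(1)}_1\boxtimes X$, both of rank $2r$. Their mutations give a birational map $\psi$ and the square of the $Q$-system map $\phi$, respectively. For $X=A_1$, Nobe proved that $\psi$ and $\phi$ are conjugate on their invariant curves. We extend this to every $X$ and decide when the two maps are conjugate on the whole phase space. They are birationally conjugate over a subfield $\K$ of $\C$ if and only if $X=A_r$ with $r$ even, or $X=A_1$ and $\K$ contains a primitive eighth root of unity. For every $X$ there is a rational map of degree $2^r$ carrying $\psi$ to $\phi^2$, and this degree is the least possible when no conjugacy over $\C$ exists. For $X=A_r$, both maps are cyclic coverings of a singular limit of the discrete Toda lattice of type $A^{(1)}_r$.
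\end{abstract}

\section{Introduction}
A sequence of mutations that restores the exchange matrix of a cluster algebra \cite{FZ02} can be iterated, and so defines a discrete dynamical system by a birational map. Two different cluster algebras may produce the same system in different coordinates. It is therefore natural to ask which of these maps are conjugate.

Nobe \cite{Nobe18} studied this question for the rank 2 cluster algebras of affine types. He showed that the map of type $A^{(2)}_2$, restricted to an invariant curve, is conjugate to a map on a conic which commutes with the map of type $A^{(1)}_1$. He also obtained both maps as singular limits connected with the discrete Toda lattice of type $A^{(1)}_1$. His change of variables contains $\sqrt{-\lambda}$, where $\lambda$ is the conserved quantity, so it is not a rational map of the plane. The two plane maps were later solved by linearization \cite{Nobe19}, their invariants were studied by Chen and Li \cite{CL24}, and Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR26} reduced each of them to a family of linear fractional transformations.

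These two maps are the case $X=A_1$ of the mutations attached to the pairs $(A^{(2)}_2,X)$ and $(A^{(1)}_1,X)$, where $X$ is of finite type \cite{Keller13,Pylyavskyy15}. The second pair gives the $Q$-system, which was solved in type $A$ by Di Francesco and Kedem \cite{DFK10} and proved Liouville integrable in all types by Williams \cite{Williams15}. The first pair is a folding of $(D^{(1)}_4,X)$. It lies outside the products of finite and affine type $A$ for which linear recurrences were established in \cite{Pylyavskyy15,GP16}.

In this paper we solve the conjugacy problem for these two families. Let $r$ be the rank of $X$, let $\psi$ be the map of type $A^{(2)}_2\boxtimes X$, and let $\phi$ be the $Q$-system map, whose square is the map of type $A^{(1)}_1\boxtimes X$. We prove the following.
\begin{itemize}
\item For every $X$, the maps $\psi$ and $\phi$ are conjugate on general invariant varieties (corollary \ref{cor:level}). The case $X=A_1$ is the conjugacy of \cite{Nobe18}.
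\item They are birationally conjugate over $\K\subset\C$ exactly when $X=A_r$ with $r$ even, or $X=A_1$ and $\K$ contains a primitive eighth root of unity. Passing to iterates gives no further cases (theorems \ref{thm:exist} and \ref{thm:main}).
\item For every $X$ there is a rational map $\pi$ of degree $2^r$ with $\pi\circ\psi=\phi^2\circ\pi$. Outside the types just listed, no map of smaller degree carries an iterate of $\psi$ to an iterate of $\phi$ (the same theorems).
\end{itemize}
The last two statements are the main result. When $r=1$ and $\K=\C$, the existence of a conjugacy is elementary once both maps have been integrated, and we do not regard that case as the new part.

The proof presents both phase spaces as quotients of one torus by two twisted actions of the Weyl group, and then compares the twists. Several ingredients have precedents. Formal series solutions of $Q$-systems are studied in \cite{KNT02}, and Weyl invariant linear recurrences for their character solutions in \cite{Lee16}. Proving a Weyl symmetry in a completion, one simple root at a time, is familiar from $q$-characters \cite{FH22}. Twisting the Toda phase space by a Weyl cocycle, with a non-trivial torsor as a possible outcome, occurs in Teleman's work on Coulomb branches \cite{Teleman22}. We use no theorem from these four papers.

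We recall the definition of mutation, with trivial coefficients. A seed consists of a skew-symmetrizable integer matrix $B=(b_{ij})$ and algebraically independent variables $x_i$. Put $[a]_+=\max(a,0)$. The mutation $\mu_k$ changes the signs of row $k$ and column $k$ of $B$, adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$, and replaces $x_k$ by
\begin{align*}
x_k^\prime=\frac{1}{x_k}\Big(\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\Big).
\end{align*}

In section \ref{sec:maps} we define $\phi$ and $\psi$ and construct their coverings by a torus. Section \ref{sec:conj} contains the main theorems. In section \ref{sec:toda} we relate the case $X=A_r$ to the discrete Toda lattice, and section \ref{sec:concl} gives some closing comments.

\section{Mutations of types $\boldsymbol{A^{(2)}_2\boxtimes X}$, $\boldsymbol{A^{(1)}_1\boxtimes X}$ and birational maps}
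\label{sec:maps}
Fix an irreducible reduced root system of type $X$ and rank $r$. We write $\alpha_i$, $\alpha_i^\vee$, $\omega_i$, $s_i$ for the simple roots, simple coroots, fundamental weights and simple reflections. Let $W$ be the Weyl group, let $P$, $Q$, $Q^\vee$ be the weight, root and coroot lattices, and put $Q_+=\sum_i\Z_{\geq0}\alpha_i$. Define integers $m_{ij}\geq0$ by
\begin{align*}
\alpha_i=2\omega_i-\sum_{j\neq i}m_{ij}\omega_j .
\end{align*}
Then $m_{ij}>0$ if and only if $i$ and $j$ are adjacent in the Dynkin diagram. The diagram is a tree, so we can choose integers $h_i$ with $h_i-h_j=1$ whenever $i,j$ are adjacent and $j<i$.

Let $(d_1,d_2)=(1,4)$ for $A^{(2)}_2$ and $(d_1,d_2)=(2,2)$ for $A^{(1)}_1$. For $a\in\{1,2\}$ put $\bar a=3-a$ and $\delta(a,i)=(-1)^{h_i+a-1}$. The exchange matrix $B$ is indexed by the pairs $(a,i)$, and all its entries vanish except
\begin{align*}
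b_{(\bar a,i),(a,i)}=\delta(a,i)\,d_a,\qquad b_{(a,j),(a,i)}=-\delta(a,i)\,m_{ij}\quad(j\neq i).
\end{align*}
For $r=1$ and $h_1=0$ these are the two matrices of \cite{Nobe18}.

Mutations at indices of the same sign $\delta=\pm1$ commute, and we call their product $\mu_\pm$. Each $\mu_\pm$ sends $B$ to $-B$. Indeed, new entries could arise only between $(a,i)$ and $(\bar a,j)$, and the contributions of $(\bar a,i)$ and $(a,j)$ to such an entry cancel. Applying $\mu_+,\mu_-,\mu_+,\ldots$ therefore gives the $T$-system
\begin{align}
T_{a,i}(s-1)T_{a,i}(s+1)=T_{\bar a,i}(s)^{d_a}+\prod_{j\neq i}T_{a,j}(s)^{m_{ij}}.
\label{eq:T}
\end{align}
Here $T_{a,i}(s)$ is defined for $s\equiv h_i+a-1\pmod 2$, and the variables with $s\in\{0,1\}$ form the initial cluster.

\begin{proposition}
For $A^{(1)}_1$ put $x_i(n)=T_{a,i}(n)$, with $a$ determined by parity. For $A^{(2)}_2$ put $z_i(n)=T_{1,i}(2n+h_i)$ and $w_i(n)=T_{2,i}(2n+h_i+1)$. Then \eqref{eq:T} becomes, respectively,
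\begin{align}
x_i(n-1)x_i(n+1)=x_i(n)^2+\prod_{j\neq i}x_j(n)^{m_{ij}}
\label{eq:x}
\end{align}
and
\begin{align}
z_i(n)z_i(n+1)&=w_i(n)+\prod_{j<i}z_j(n+1)^{m_{ij}}\prod_{j>i}z_j(n)^{m_{ij}},
\label{eq:z}\\
w_i(n-1)w_i(n)&=z_i(n)^4+\prod_{j<i}w_j(n)^{m_{ij}}\prod_{j>i}w_j(n-1)^{m_{ij}}.
\label{eq:w}
\end{align}
The maps
\begin{align*}
\phi:(x(0),x(1))\mapsto(x(1),x(2)),\qquad \psi:(z(0),w(0))\mapsto(z(1),w(1))
\end{align*}
of $\C^{2r}$ are birational. The map $\mu_-\mu_+$ equals $\phi^2$ in the first case, and is birationally conjugate over $\Q$ to $\psi$ in the second.
\end{proposition}

(Proof)\quad
The equations follow by substitution, and the assertions on $\phi$ are clear. Equations \eqref{eq:z} and \eqref{eq:w} can be solved forward in the order $i=1,\ldots,r$ and backward in the opposite order, by subtraction-free formulas. Hence $\psi$ is birational, and any positive values of $(z(0),w(0))$ determine a unique positive solution. The same is true of the initial cluster. The two sets of data are thus related by mutually inverse rational maps over $\Q$. Both $\mu_-\mu_+$ and $\psi$ are the shift $s\mapsto s+2$.
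\qed

\medskip
For $r=1$, the maps $\psi$ and $\phi^2$ are $\psi_{\rm vh}$ and $\phi_{\rm vh}$ of \cite{Nobe18}, and $\phi$ is $\phi_{\rm dv}$ with the two coordinates exchanged.

\subsection{Formal solutions}
Let $\T={\rm Hom}(P,\C^\times)$, regarded as a split torus over $\Q$. We write $t^\mu$ for the value of $t\in\T$ at $\mu\in P$, and use the coordinates $t_i=t^{\omega_i}$. A coroot defines a homomorphism $\alpha^\vee:\C^\times\to\T$ by $\alpha^\vee(y)^\mu=y^{\langle\mu,\alpha^\vee\rangle}$. On $\T\times\T$ consider the map
\begin{align*}
S:(u,t)\mapsto(ut,t).
\end{align*}
We use the same letter for its action on functions, so that $Su^\mu=t^\mu u^\mu$.

Let $\mathcal R$ be the ring of formal sums $\sum_\mu c_\mu u^\mu$, with $c_\mu\in\Q(t)$, whose support lies in a finite union of sets $\nu-Q_+$. A series has \emph{leading term} $c_\nu u^\nu$ if $c_\nu\neq0$ and its support lies in $\nu-Q_+$. Such a series is invertible in $\mathcal R$.

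\begin{proposition}\label{prop:formal}
There are unique series $\hat x_i,\hat z_i,\hat w_i\in\mathcal R$, with leading terms $u_i$, $u_i$, $t_iu_i^2$, such that $x_i(n)=S^n\hat x_i$, $z_i(n)=S^n\hat z_i$, $w_i(n)=S^n\hat w_i$ solve \eqref{eq:x}--\eqref{eq:w}.
\end{proposition}

(Proof)\quad
Write $\hat z_i=u_i\sum_\beta\xi_{i,\beta}u^{-\beta}$ and $\hat w_i=t_iu_i^2\sum_\beta\eta_{i,\beta}u^{-\beta}$, where $\beta\in Q_+$ and $\xi_{i,0}=\eta_{i,0}=1$. Divide \eqref{eq:z} and \eqref{eq:w} at $n=0$ by $t_iu_i^2$ and $u_i^4$. The products over $j$ then have leading exponents $-\alpha_i$ and $-2\alpha_i$, so the constant terms agree. For $\beta\neq0$, the coefficients of $u^{-\beta}$ express
\begin{align*}
(1+t^{-\beta})\xi_{i,\beta}-\eta_{i,\beta}\qquad\mbox{and}\qquad(1+t^{\beta})\eta_{i,\beta}-4\xi_{i,\beta}
\end{align*}
through coefficients of smaller height. This linear system has determinant $t^\beta+t^{-\beta}-2\neq0$, so the coefficients are determined recursively. In \eqref{eq:x} the new coefficient is multiplied by the same factor $t^\beta+t^{-\beta}-2$.
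\qed

\subsection{Weyl group symmetry}
Put $p_i=t^{\omega_i}$ and $q_i=t^{\omega_i-\alpha_i}$, so that $p_iq_i=\prod_{j\neq i}t_j^{m_{ij}}$ and $p_i/q_i=t^{\alpha_i}$. The functions
\begin{align}
f_i=\frac{p_iq_i}{(p_i-q_i)^2},\qquad g_i=\frac{p_i+q_i}{(p_i-q_i)^2}\prod_{j<i}t_j^{m_{ij}}
\label{eq:fg}
\end{align}
are invariant under $s_i$. They define birational involutions of $\T\times\T$,
\begin{align*}
\rho_i(u,t)=\big(s_i(u)\,\alpha_i^\vee(f_i(t)),\,s_it\big),\qquad
\sigma_i(u,t)=\big(s_i(u)\,\alpha_i^\vee(g_i(t)),\,s_it\big),
\end{align*}
which commute with $S$. Both fix $u_j,t_j$ for $j\neq i$ and exchange $p_i$ with $q_i$. They exchange $u_i$ with $f_iu^{\omega_i-\alpha_i}$ and with $g_iu^{\omega_i-\alpha_i}$, respectively.

\begin{proposition}\label{prop:weyl}
The series $\hat x_j,\hat z_j,\hat w_j$ are Laurent polynomials in $u$. Every $\rho_i$ fixes $\hat x_j$, and every $\sigma_i$ fixes $\hat z_j$ and $\hat w_j$.
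\end{proposition}

(Proof)\quad
Fix $i$ and write $p=p_i$, $q=q_i$. Let $\Lambda$ be the ring of $\sigma_i$-invariant Laurent polynomials in $u$ over $\Q(t)$. It is stable under $S^{\pm1}$, and each of its elements has $s_i$-stable support. For $\beta=\sum_jn_j\alpha_j\in Q$ put $|\beta|=\sum_{j\neq i}n_j$. We shall use the following observation.
\begin{itemize}
\item[($*$)] Let $m\geq1$, and let $G$ be a formal sum supported on $\Omega=\{\nu-\beta\mid\beta\in Q,\ |\beta|=m\}$. Let $D$ be a monic polynomial with $s_i$-invariant coefficients whose roots have the form $t^{\nu'}$, $\nu'\in\nu+\Z\alpha_i$. If $D(S)G\in\Lambda$, then $G\in\Lambda$.
\end{itemize}
Indeed, $D(S)$ multiplies $u^\mu$ by $D(t^\mu)$, which is non-zero for $\mu\in\Omega$. So $G$ has finite support. The set $\Omega$ is $s_i$-stable, so $G\circ\sigma_i-G$ is supported on $\Omega$. It is killed by $D(S)$, hence is zero.

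\smallskip
\emph{Step 1: a parameter.}
Multiply the term with exponent $\omega_j-\beta$ in $\hat z_j$, and the term with exponent $2\omega_j-\beta$ in $\hat w_j$, by $\epsilon^{|\beta|}$. We keep the same notation for the resulting elements of $\mathcal R[[\epsilon]]$, and write $G^{[m]}$ for the coefficient of $\epsilon^m$ in $G$. Equations \eqref{eq:z} and \eqref{eq:w} at the node $i$ are unchanged. At every other node their product terms acquire the factors $\epsilon$ and $\epsilon^2$. We claim that all $\hat z_j^{[m]}$ and $\hat w_j^{[m]}$ lie in $\Lambda$.

\smallskip
\emph{Step 2: two identities.}
Write $z_n=z_i(n)$ and $w_n=w_i(n)$, and write the equations at the node $i$ as
\begin{align*}
z_nz_{n+1}=w_n+A_n,\qquad w_{n-1}w_n=z_n^4+B_n.
\end{align*}
Let $j$ be adjacent to $i$. If $j<i$, then $z_j(n)z_j(n+1)-w_j(n)$ is $\epsilon$ times a monomial divisible by $z_n$. If $j>i$, the same holds for $z_j(n-1)z_j(n)-w_j(n-1)$. Likewise $w_j(n)w_j(n+1)-z_j(n+1)^4$ for $j<i$, and $w_j(n-1)w_j(n)-z_j(n)^4$ for $j>i$, are $\epsilon^2$ times monomials divisible by $w_n$. Taking products over $j$ gives
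\begin{align}
A_{n-1}A_n-B_n=\epsilon z_nU_n,\qquad B_nB_{n+1}-A_n^4=\epsilon w_nV_n,
\label{eq:conf}
\end{align}
where $U_n,V_n$ are integer polynomials in $\epsilon$ and the shifts of the $\hat z_j,\hat w_j$.

Put $H_n=z_{n-1}z_{n+1}-z_n^2$. Expand $(z_{n-1}z_n-A_{n-1})(z_nz_{n+1}-A_n)=z_n^4+B_n$, use \eqref{eq:conf}, and divide by $z_n$. We obtain
\begin{align}
A_{n-1}z_{n+1}-H_nz_n+A_nz_{n-1}=\epsilon U_n.
\label{eq:I}
\end{align}
From $w_n=z_nz_{n+1}-A_n$ and \eqref{eq:I} at $n$ and at $n+1$, we get
\begin{align*}
w_nH_n=A_{n-1}z_{n+1}^2+A_nz_n^2-\epsilon U_nz_{n+1},\qquad
w_nH_{n+1}=A_{n+1}z_n^2+A_nz_{n+1}^2-\epsilon U_{n+1}z_n.
\end{align*}
Multiplying by $A_n$ and using the first relation in \eqref{eq:conf} turns these into
\begin{align*}
w_n(A_nH_n-\epsilon U_nz_{n+1})&=B_nz_{n+1}^2+A_n^2z_n^2,\\
w_n(A_nH_{n+1}-\epsilon U_{n+1}z_n)&=B_{n+1}z_n^2+A_n^2z_{n+1}^2.
\end{align*}
Subtract $A_n^2$ times the first line from $B_n$ times the second. By the second relation in \eqref{eq:conf} we may divide by $w_n$, and we find
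\begin{align}
A_n\left(B_nH_{n+1}-A_n^2H_n\right)=\epsilon\left(V_nz_n^2+B_nU_{n+1}z_n-A_n^2U_nz_{n+1}\right).
\label{eq:II}
\end{align}

\emph{Step 3: the case $m=0$.}
By the recursion in proposition \ref{prop:formal}, the system with $\epsilon=0$ has only one solution with the given leading terms. For $j\neq i$ it is $\hat z_j^{[0]}=u_j$, $\hat w_j^{[0]}=t_ju_j^2$. Hence
\begin{align*}
A_n^{[0]}=a(pq)^n,\qquad B_n^{[0]}=a^2(pq)^{2n-1},\qquad a:=u^{2\omega_i-\alpha_i}\prod_{j<i}t_j^{m_{ij}}.
\end{align*}
Here $a$ and $pq$ are units of $\Lambda$. Put $v=g_iu^{\omega_i-\alpha_i}$, so that $a=u_iv(p-q)^2/(p+q)$. Then
\begin{align*}
z_n^{[0]}=u_ip^n+vq^n,\qquad
w_n^{[0]}=u_i^2p^{2n+1}+\frac{4u_iv(pq)^{n+1}}{p+q}+v^2q^{2n+1}.
\end{align*}
To check this, substitute into the two equations at the node $i$ and compare coefficients in $u_i,v$. The first equation reduces to $(p+q)^2=4pq+(p-q)^2$. In the second, the coefficients of $u_i^4,u_i^3v,u_iv^3,v^4$ agree at once, and that of $u_i^2v^2$ is the identity $y-2+16/y=6+(y-4)^2/y$ with $y=(p+q)^2/(pq)$. Since $\sigma_i$ exchanges $(u_i,p)$ with $(v,q)$, all these expressions lie in $\Lambda$. We also note that $H_0^{[0]}=a(p+q)/(pq)$.

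\smallskip
\emph{Step 4: induction.}
Let $m\geq1$ and assume the claim in all lower orders. For $j\neq i$ write $\hat z_j^{[m]}=u_j\xi$ and $\hat w_j^{[m]}=t_ju_j^2\eta$. The equations at the node $j$ give
\begin{align*}
(1+S)\xi-\eta\in\Lambda,\qquad(1+S^{-1})\eta-4\xi\in\Lambda.
\end{align*}
Thus $(S-1)^2\xi\in\Lambda$. By ($*$) with $\nu=0$ we have $\xi\in\Lambda$, and then $\eta\in\Lambda$. It follows that $A_n^{[l]},B_n^{[l]}\in\Lambda$ for $l\leq m$.

Next take the coefficient of $\epsilon^m$ in \eqref{eq:II} at $n=0$. All terms are known to lie in $\Lambda$ except $a^3(pq)^{-1}(S-pq)H_0^{[m]}$. By ($*$) with $\nu=2\omega_i$ we get $H_0^{[m]}\in\Lambda$. The coefficient of $\epsilon^m$ in \eqref{eq:I} now gives $(S-p)(S-q)\hat z_i^{[m]}\in\Lambda$. By ($*$) with $\nu=\omega_i$ we get $\hat z_i^{[m]}\in\Lambda$. Finally $\hat w_i^{[m]}=(z_0z_1-A_0)^{[m]}\in\Lambda$. This proves the claim.

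\smallskip
\emph{Step 5: the system \eqref{eq:x}.}
Define $\Lambda$ using $\rho_i$, and insert $\epsilon$ as before. At the node $i$ we have $x_{n-1}x_{n+1}=x_n^2+A_n$, and the other nodes give $A_{n-1}A_{n+1}-A_n^2=\epsilon x_nU_n$ with $U_n$ a polynomial. For $H_n=x_{n-1}x_{n+2}-x_nx_{n+1}$ we compute
\begin{align}
x_nH_n=A_nx_{n+1}+A_{n+1}x_{n-1},\qquad x_nH_{n-1}=A_{n-1}x_{n+1}+A_nx_{n-1},
\label{eq:Ix}
\end{align}
and therefore
\begin{align}
A_{n-1}H_n-A_nH_{n-1}=\epsilon U_nx_{n-1}.
\label{eq:IIx}
\end{align}
In order zero we have $\hat x_j^{[0]}=u_j$ for $j\neq i$, and
\begin{align*}
x_n^{[0]}=u_ip^n+f_iu^{\omega_i-\alpha_i}q^n,\qquad A_n^{[0]}=u^{2\omega_i-\alpha_i}(pq)^n,\qquad H_n^{[0]}=(p+q)A_n^{[0]}.
\end{align*}
In order $m$, the equation at $j\neq i$, then \eqref{eq:IIx}, then \eqref{eq:Ix} show in turn that $(S-1)^2(\hat x_j^{[m]}/u_j)$, $(S-pq)H_0^{[m]}$ and $(S-p)(S-q)\hat x_i^{[m]}$ lie in $\Lambda$. We apply ($*$) after each of them, and conclude that all $\hat x_j^{[m]}$ lie in $\Lambda$.

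\smallskip
\emph{Step 6: finiteness.}
The support of each original series is the disjoint union of the supports of its coefficients in $\epsilon$. Hence it is $s_i$-stable for every $i$, and so $W$-stable. It lies in $\omega_j-Q_+$ or $2\omega_j-Q_+$, and these sets contain only finitely many dominant weights. The support is therefore finite. Setting $\epsilon=1$ gives the invariance.
\qed

\subsection{Invariant varieties}
By proposition \ref{prop:weyl} we have rational maps
\begin{align*}
\Phi=(\hat x,S\hat x),\qquad\Psi=(\hat z,\hat w)
\end{align*}
from $\T\times\T$ to $\C^{2r}$, defined over $\Q$, with $\Phi\circ S=\phi\circ\Phi$ and $\Psi\circ S=\psi\circ\Psi$. Fix a subfield $\K$ of $\C$. Put $L=\K(u,t)$ and $F=\K(t)^W$. Let $E_\phi$ and $E_\psi$ be the subfields of $L$ generated over $\K$ by the components of $\Phi$ and of $\Psi$.

We record an elementary fact. Let $F'\supset\K(t)$ be a field, let $S$ act $F'$-linearly on $F'(u)$, and let $n\neq0$.
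\begin{itemize}
\item[($**$)] Every eigenvector of $S^n$ in $F'(u)$ with eigenvalue in $F'$ has the form $cu^\mu$, $c\in F'$.
\end{itemize}
Indeed, if an eigenvector is written as a quotient of coprime polynomials, then both polynomials are eigenvectors. Distinct monomials have distinct eigenvalues $t^{n\mu}$, so both are monomials.

\begin{theorem}\label{thm:cover}
The maps $\Phi$ and $\Psi$ are dominant. The extensions $L/E_\phi$ and $L/E_\psi$ are Galois, with groups generated by the $\rho_i$ and by the $\sigma_i$, respectively. Restriction to $\K(t)$ identifies each group with $W$. For $E=E_\phi$ or $E_\psi$ we have $F\subset E$ and
\begin{align}
L=E\otimes_F\K(t).
\label{eq:tensor}
\end{align}
For every $n\neq0$, the field of conserved quantities of $\phi^n$, and that of $\psi^n$, is $F$.
\end{theorem}

(Proof)\quad
We treat $E=E_\psi$; the proof for $E_\phi$ is the same. The leading terms of the components of $\Psi$ are multiplicatively independent monomials in $u,t$. Take a non-zero polynomial over $\K$ in these components. Among the leading exponents in $u$ of its monomials, choose one, $\nu$, that is maximal in the dominance order. The coefficient of $u^\nu$ is then a non-trivial combination of distinct monomials in $t$, so it is not zero. Thus $\Psi$ is dominant.

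The field $E$ is $S$-stable by \eqref{eq:z} and \eqref{eq:w}. Let $\Sigma_i$ be the support of $\hat z_i$. Then
\begin{align}
S^n\hat z_i=\sum_{\mu\in\Sigma_i}(c_\mu u^\mu)(t^\mu)^n,\qquad c_\mu\neq0,\quad c_{\omega_i}=1.
\label{eq:expsum}
\end{align}
The Hankel matrix of size $\#\Sigma_i$ of this sequence is invertible, by its Vandermonde factorization. By Cramer's rule, the coefficients of $\prod_{\mu\in\Sigma_i}(y-t^\mu)$ lie in $E$. In particular
\begin{align*}
\chi_i:=\sum_{\mu\in\Sigma_i}t^\mu\in E.
\end{align*}
Each $\chi_i$ is $W$-invariant and has $t^{\omega_i}$ as its unique maximal term. Any such family generates the ring $\Z[P]^W$ \cite[VI, \S3.4, Theorem 1]{Bourbaki}. Hence $F=\K(\chi_1,\ldots,\chi_r)\subset E$, and $[E(t):E]\leq\#W$.

Inverting the Vandermonde matrix in \eqref{eq:expsum} gives $u_i\in E(t)$, so $E(t)=L$. On the other hand, the group generated by the $\sigma_i$ fixes $E$ and maps onto $W$. Therefore $[L:E]=\#W$, this group is the Galois group, and \eqref{eq:tensor} holds. Finally, by ($**$) the fixed field of $S^n$ in $L$ is $\K(t)$, and $\K(t)\cap E=F$.
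\qed

\medskip
We write $\rho_w$ and $\sigma_w$ for the elements of the two groups corresponding to $w\in W$. We regard $\chi=(\chi_1,\ldots,\chi_r)$ as a rational map on either phase space.

\begin{corollary}\label{cor:level}
For general $c\in\C^r$ there is a birational map between the invariant varieties $\{\chi=c\}$ of $\psi$ and of $\phi$ which conjugates $\psi$ to $\phi$. Under this identification the mutations of types $A^{(2)}_2\boxtimes X$ and $A^{(1)}_1\boxtimes X$ commute, and the latter is the square of the former.
\end{corollary}

(Proof)\quad
By \eqref{eq:tensor}, for general $t$ the maps $\Psi(\cdot,t)$ and $\Phi(\cdot,t)$ are birational from $\T$ onto the two varieties $\{\chi=\chi(t)\}$. In the coordinate $u$, both $\psi$ and $\phi$ become $u\mapsto ut$.
\qed

\begin{remark}
For $r=1$ we have $\chi_1=t+t^{-1}=-\lambda$ in the notation of \cite{Nobe18}. As in that paper, the identification in corollary \ref{cor:level} depends algebraically, not rationally, on the conserved quantities. The next section decides when this can be avoided.
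\end{remark}

\section{Conjugacy of the mutations of type $\boldsymbol{A^{(2)}_2\boxtimes X}$ and of type $\boldsymbol{A^{(1)}_1\boxtimes X}$}
\label{sec:conj}
The degree of a dominant rational self-map of $\C^{2r}$ will mean the number of points in a general fibre. We denote a primitive eighth root of unity by $\zeta_8$.

\subsection{Construction of intertwining maps}
Let $\theta:\T\dashrightarrow\T$ be a rational map, and let $e=(e_1,\ldots,e_r)$ be a tuple of rational functions on $\T$. We write $\partial\theta=e$ if
\begin{align*}
\theta(s_it)=s_i(\theta(t))\,\alpha_i^\vee(e_i(t))\qquad(1\leq i\leq r).
\end{align*}
In the coordinates $\theta_j=\theta^{\omega_j}$ this means
\begin{align}
\theta_j\circ s_i=\theta_j\quad(j\neq i),\qquad
\theta_i\cdot(\theta_i\circ s_i)=e_i\prod_{j\neq i}\theta_j^{m_{ij}}.
\label{eq:norm}
\end{align}
The relation is multiplicative in $(\theta,e)$.

For $d\geq1$ consider $\Theta(u,t)=(\theta(t)u^d,t)$. It has degree $d^r$ and satisfies $\Theta\circ S=S^d\circ\Theta$. We have $\Theta\circ\sigma_i=\rho_i\circ\Theta$ for all $i$ exactly when
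\begin{align}
\partial\theta=(f_i/g_i^{\,d})_i.
\label{eq:descent}
\end{align}
In that case, by theorem \ref{thm:cover}, $\Theta$ descends to a rational map $\pi$ of degree $d^r$ with $\pi\circ\Psi=\Phi\circ\Theta$ and $\pi\circ\psi=\phi^d\circ\pi$. It is defined over any field of definition of $\theta$.

\begin{theorem}\label{thm:exist}
\begin{enumerate}
\item If $X=A_r$ with $r$ even, then $\psi$ and $\phi$ are birationally conjugate over $\Q$.
\item If $X=A_1$, then $\psi$ and $\phi$ are birationally conjugate over $\Q(\zeta_8)$.
\item For every $X$ there is a dominant rational map $\pi$ over $\C$, of degree $2^r$, with $\pi\circ\psi=\phi^2\circ\pi$.
\end{enumerate}
\end{theorem}

(Proof)\quad
For the first two assertions it suffices to solve $\partial\vartheta=e$ with
\begin{align*}
e_i=\frac{g_i}{f_i}=(p_i+q_i)\prod_{j>i}t_j^{-m_{ij}},
\end{align*}
since $\theta=1/\vartheta$ then satisfies \eqref{eq:descent} with $d=1$.

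1. Number the nodes along the diagram. (By proposition 1, a change of numbering does not change the conjugacy class of $\psi$ over $\Q$.) Put $N=r+1$, $t_0=t_N=1$ and $\tau_k=t_k/t_{k-1}$. The group $W$ permutes $\tau_1,\ldots,\tau_N$. With $e_{kl}=\tau_k^{-1}+\tau_l^{-1}$ we have $e_i=e_{i,i+1}$. Define
\begin{align*}
\Pi=\prod_{k<l}e_{kl},\qquad
\gamma_k=\Pi\prod_{l\neq k}e_{kl}^{-r/2},\qquad
\vartheta_i=\prod_{k\leq i}\gamma_k\prod_{k<l\leq i}e_{kl}^{-1}.
\end{align*}
These are rational functions because $r$ is even. We have $\prod_k\gamma_k=\Pi^{N-r}=\Pi$, so $\vartheta_N=\vartheta_0=1$. The function $\vartheta_j$ is invariant under $s_i$ for $i\neq j$. Moreover
\begin{align*}
\frac{\vartheta_i}{\vartheta_{i-1}}=\frac{\gamma_i}{\prod_{k<i}e_{ki}}=e_{i,i+1}\,\frac{\vartheta_{i+1}}{\vartheta_i\circ s_i},
\end{align*}
which is \eqref{eq:norm}.

2. Here $e_1=t+t^{-1}$. The function $\vartheta(t)=\zeta_8t+\zeta_8^{-1}$ satisfies $\vartheta(t)\vartheta(t^{-1})=t+t^{-1}$.

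3. We use three solutions of \eqref{eq:norm}. First, a constant $\eta\in\T$ has $\partial\eta=(\eta^{\alpha_i})_i$. Second, the map with coordinates $t_j^{-h_j}$ has
\begin{align*}
e_i=\prod_{j\neq i}t_j^{m_{ij}(h_j-h_i)}=\prod_{j<i}t_j^{-m_{ij}}\prod_{j>i}t_j^{m_{ij}}.
\end{align*}
Third, for a non-zero rational function $R$ of one variable, the map $\prod_{\alpha>0}\alpha^\vee(R(t^\alpha))$ has $e_i=R(t^{\alpha_i})R(t^{-\alpha_i})$. This holds because $s_i$ negates $\alpha_i$ and permutes the other positive roots.

Choose $\eta$ with $\eta^{\alpha_i}=-1$ for all $i$, and set
\begin{align*}
\theta(t)=\eta\,\prod_{j}\alpha_j^\vee\big(t_j^{-h_j}\big)\prod_{\alpha>0}\alpha^\vee\left(\frac{1-t^\alpha}{1+t^\alpha}\right).
\end{align*}
The $i$-th component of $\partial\theta$ is
\begin{align*}
\frac{(p_i-q_i)^2}{(p_i+q_i)^2}\prod_{j<i}t_j^{-m_{ij}}\prod_{j>i}t_j^{m_{ij}}=\frac{f_i}{g_i^2}.
\end{align*}
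Thus \eqref{eq:descent} holds with $d=2$.
\qed

\begin{remark}
In the two smallest cases, the conjugacy from $\phi$ to $\psi$ sends a solution of \eqref{eq:x} to the solution of \eqref{eq:z}, \eqref{eq:w} with
\begin{align*}
z_1(n)=\zeta_8\,x_1(n+1)+\zeta_8^{-1}x_1(n)\quad(X=A_1),\qquad
z_1(n)=\chi_2\,x_1(n)-x_1(n-1)\quad(X=A_2).
\end{align*}
The first formula replaces the multiplication by $\sqrt{-\lambda}$ used in \cite{Nobe18}.
\end{remark}

\subsection{The obstruction}
We first show that every intertwining map comes from the torus. It is not assumed to preserve the conserved quantities.

\begin{proposition}\label{prop:lift}
Let $m,n\neq0$, and let $\pi$ be a dominant rational map over $\K$ with $\pi\circ\psi^n=\phi^m\circ\pi$. Then $\pi\circ\Psi=\Phi\circ\Theta$ for a map
\begin{align*}
\Theta(u,t)=\big(\theta(t)M(u),\ \eta M'(t)\big).
\end{align*}
Here $\theta:\T\dashrightarrow\T$ and $\eta\in\T$ are defined over $\K$, and $M,M'$ are isogenies of $\T$ with $nM=mM'$ on $Q^\vee$. There is an automorphism $w\mapsto w'$ of $W$ with $\Theta\circ\sigma_w=\rho_{w'}\circ\Theta$. The degree of $\pi$ is the $r$-th power of an integer. If it is $1$, then $M,M'$ are automorphisms and $|m|=|n|$.
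\end{proposition}

(Proof)\quad
The embedding $\iota=\pi^*:E_\phi\to E_\psi$ satisfies $\iota S^m=S^n\iota$, so it maps $F$ into $F$. Let $\overline F$ be an algebraic closure of $\K(t)$, and extend $\iota|_F$ to an embedding $\iota_0:\overline F\to\overline F$. By \eqref{eq:tensor}, both $E_\phi\otimes_F\overline F$ and $E_\psi\otimes_F\overline F$ equal $\overline F(u)$. Hence $\tilde\iota=\iota\otimes\iota_0$ is an endomorphism of the field $\overline F(u)$ with $\tilde\iota S^m=S^n\tilde\iota$. By ($**$),
\begin{align*}
\tilde\iota(u^\mu)=\theta_\mu u^{\mu'},\qquad\iota_0(t^\mu)^m=t^{n\mu'},
\end{align*}
where $\theta_\mu\in\overline F$ and $\mu\mapsto\mu'$ is an injective endomorphism of $P$.

The group $W$ acts faithfully on $mP$, so the $t^{m\mu}$ generate $\K(t)$ over $F$. It follows that $\iota_0(\K(t))\subset\K(t)$. Since a power of $\iota_0(t^\mu)$ is a monomial, $\iota_0(t^\mu)$ is a constant multiple of a monomial. Moreover $\tilde\iota$ maps $L=E_\phi(t)$ into $E_\psi(t)=L$, so $\theta_\mu\in\K(t)$. This gives $\Theta$ in the stated form.

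The maps $\Theta\circ\sigma_w$ and $\Theta$ have the same composite with the Galois covering $\Phi$. Hence $\Theta\circ\sigma_w=\rho_{w'}\circ\Theta$ for a unique $w'\in W$. Comparing the dependence on $u$ gives $Mw=w'M$. Thus $M$ normalizes $W$ in $GL(Q^\vee\otimes\Q)$, and so does $M'$.

The $W$-invariant inner product is unique up to a scalar. Therefore $M$ and $M'$ are similarities, with ratios $c$ and $c'$ such that $c/c'=|m/n|$. They conjugate reflections to reflections, and coroots are primitive in $Q^\vee$. So they send a shortest coroot to an integer multiple of a coroot. The squared length of any coroot is $1$, $2$ or $3$ times that of a shortest one, so $c^2$ and $c'^2$ are integers. The number $cc'$ is rational and its square is an integer, so it is an integer. Finally
\begin{align*}
\deg\pi=\deg\Theta=|\det M\det M'|=(cc')^r,
\end{align*}
and this equals $1$ only if $c=c'=1$.
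\qed

\begin{theorem}\label{thm:main}
Let $\K$ be a subfield of $\C$, and let $m,n$ be non-zero integers. The maps $\psi^n$ and $\phi^m$ are birationally conjugate over $\K$ if and only if $|m|=|n|$ and one of the following holds:
\begin{enumerate}
\item $X=A_r$ with $r$ even;
\item $X=A_1$ and $\zeta_8\in\K$.
\end{enumerate}
For all other types $X$, the least degree of a dominant rational map $\pi$ over $\C$ with $\pi\circ\psi^n=\phi^m\circ\pi$ for some $m,n\neq0$ is exactly $2^r$.
\end{theorem}

(Proof)\quad
Exchanging $x(0)$ with $x(1)$ conjugates $\phi$ to $\phi^{-1}$, so sufficiency follows from theorem \ref{thm:exist}. The last assertion follows from the first, together with theorem \ref{thm:exist} and proposition \ref{prop:lift}. It remains to prove necessity.

Let $\pi$ be a birational conjugacy and let $\Theta$ be its lift. We already know that $|m|=|n|$. Factor $\Theta=\Theta_0\circ\Theta_1$, where
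\begin{align*}
\Theta_1(u,t)=(\vartheta(t)^{-1}u,t),\qquad\Theta_0(u,t)=(M(u),\gamma(t)),\qquad\gamma(t)=\eta M'(t).
\end{align*}
The automorphism $\gamma$ of the variety $\T$ normalizes $W$. The relation $\Theta\circ\sigma_i=\rho_{s_i'}\circ\Theta$ reads
\begin{align}
\Theta_0^{-1}\circ\rho_{s_i'}\circ\Theta_0\,(u,t)=\Big(s_i(u)\,\frac{s_i(\vartheta(t))\,\alpha_i^\vee(g_i(t))}{\vartheta(s_it)},\ s_it\Big).
\label{eq:compare}
\end{align}

\emph{The case $r=1$.}
Here $M(u)=u^{\varepsilon}$ with $\varepsilon=\pm1$. Since $\gamma$ commutes with inversion, $\gamma(t)=\pm t^{\pm1}$. The function $f_1=(t-t^{-1})^{-2}$ is invariant under $\gamma$, so the left side of \eqref{eq:compare} is $(f_1^{\varepsilon}/u,t^{-1})$. Hence
\begin{align*}
\vartheta(t)\vartheta(t^{-1})=(t+t^{-1})f_1^{1-\varepsilon}.
\end{align*}
If $\varepsilon=-1$, replace $\vartheta$ by $\vartheta/f_1$. In either case we obtain $\vartheta\in\K(t)$ with $\vartheta(t)\vartheta(t^{-1})=t+t^{-1}$. The two factors have equal orders at $t=\pm1$, so these orders are zero. Thus $\vartheta(1)^2=2$ and $\vartheta(-1)^2=-2$, and $(\vartheta(1)+\vartheta(-1))/2\in\K$ is a primitive eighth root of unity.

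\smallskip
\emph{The case $r\geq2$.}
We may take $\K=\C$. Call an irreducible hypersurface of $\T$ a \emph{mirror} if some $w\neq1$ in $W$ fixes it pointwise. Such a $w$ fixes a hyperplane in the Lie algebra, so it is the reflection $s_\beta$ in a root $\beta$. Since $\beta^\vee:\C^\times\to\T$ is injective, the fixed locus of $s_\beta$ is $\{t^\beta=1\}$. The mirrors are therefore the components of these loci.

Consider all maps $(u,t)\mapsto(c(t)M_1(u),\gamma_1(t))$ in which $M_1$ is a group automorphism of $\T$, $\gamma_1$ is an automorphism of the variety $\T$ normalizing $W$, and the coordinates of $c$ have zeros and poles only along mirrors. They form a group, because each $\gamma_1$ permutes the mirrors. This group contains $\Theta_0$, and by \eqref{eq:fg} it contains every $\rho_j$. Hence the fraction in \eqref{eq:compare} has zeros and poles only along mirrors.

Let $\alpha$ be a short root; in simply laced types every root counts as short. A short simple root has pairing $-1$ with an adjacent simple coroot, so every short root is primitive in $P$. Therefore
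\begin{align*}
D_\alpha=D_{-\alpha}=\{t\in\T\mid t^\alpha=-1\}
\end{align*}
is irreducible. The only roots constant on $D_\alpha$ are $\pm\alpha$, so $D_\alpha$ is not a mirror. By \eqref{eq:fg}, the order of $g_i$ along $D_\alpha$ is $1$ if $\alpha=\pm\alpha_i$ and $0$ otherwise. Put $\lambda_\alpha=\sum_j\ord_{D_\alpha}(\vartheta_j)\,\alpha_j^\vee\in Q^\vee$. Taking orders along $D_\alpha$ in \eqref{eq:compare}, we obtain
\begin{align*}
\lambda_{s_i\alpha}=s_i\lambda_\alpha\quad(\alpha\neq\pm\alpha_i),\qquad
\lambda_{\alpha_i}=s_i\lambda_{\alpha_i}+\alpha_i^\vee\quad(\alpha_i\mbox{ short}).
\end{align*}
For a positive short root $\alpha$ define $\kappa_{\pm\alpha}=\lambda_\alpha-\frac12\alpha^\vee$. Since $s_i$ permutes the positive roots other than $\alpha_i$, both relations say that $\kappa_{s_i\alpha}=s_i\kappa_\alpha$. Hence $\kappa_{w\alpha}=w\kappa_\alpha$ for all $w\in W$. In particular $\kappa_\alpha$ is fixed by $s_\alpha$, and by $s_\beta$ for every root $\beta$ orthogonal to $\alpha$. Thus
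\begin{align}
\kappa_\alpha\in\tfrac12\alpha^\vee+Q^\vee,\qquad
\langle\alpha,\kappa_\alpha\rangle=0,\qquad
\langle\beta,\kappa_\alpha\rangle=0\quad\mbox{for all roots }\beta\perp\alpha.
\label{eq:kappa}
\end{align}

If $X$ is not of type $A$, the roots orthogonal to a short root form a system of rank $r-1$:
\begin{center}
\begin{tabular}{c|cccccccc}
$X$&$B_r$&$C_r$&$D_r\ (r\geq4)$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\\hline
$\alpha^\perp$&$B_{r-1}$&$A_1\times C_{r-2}$&$A_1\times D_{r-2}$&$A_5$&$D_6$&$E_7$&$B_3$&$A_1$
\end{tabular}
\end{center}
Then \eqref{eq:kappa} forces $\kappa_\alpha=0$. This is impossible, because $\frac12\alpha^\vee\notin Q^\vee$.

If $X=A_r$, identify $Q^\vee$ with the integer vectors of length $r+1$ and sum zero, and take $\alpha=(1,-1,0,\ldots,0)$. Then \eqref{eq:kappa} gives $\kappa_\alpha=(a,a,b,\ldots,b)$ with $a\in\frac12+\Z$, $b\in\Z$ and $2a+(r-1)b=0$. Hence $(r-1)b$ is odd, and $r$ is even.
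\qed

\section{Geometry of the case $\boldsymbol{X=A_r}$ via the discrete Toda lattice of type $\boldsymbol{A^{(1)}_r}$}
\label{sec:toda}
Let $X=A_r$ and $N=r+1$. The discrete Toda lattice of type $A^{(1)}_r$ is
\begin{align*}
I_j(n+1)+V_{j-1}(n+1)=I_j(n)+V_j(n),\qquad I_j(n+1)V_j(n+1)=I_{j+1}(n)V_j(n),
\end{align*}
with $j\in\Z/N\Z$. The singular limit taken in \cite{Nobe18} for $N=2$ is $V_1V_2=0$. For general $N$ we set $V_N=0$, and the lattice becomes the quotient-difference algorithm.

We recall its classical solution \cite{Rutishauser54,Henrici}. The expansion
\begin{align}
\frac{1}{\sum_k\beta_k}\sum_{k=1}^N\frac{\beta_k}{1-\tau_ky}
=\cfrac{1}{1-\cfrac{I_1y}{1-\cfrac{V_1y}{\ddots\ \cfrac{V_{N-1}y}{1-I_Ny}}}}
\label{eq:cf}
\end{align}
gives a birational correspondence between $(I_1,V_1,\ldots,V_{N-1},I_N)$ and unordered $N$-tuples of pairs $(\beta_k,\tau_k)$, with the $\beta_k$ taken up to a common factor. Under it $\prod_jI_j=\prod_k\tau_k$, and the time evolution is $\beta_k\mapsto\beta_k\tau_k$.

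An $N$-th root of unity $\zeta$ acts on the two phase spaces by $(z_i,w_i)\mapsto(\zeta^iz_i,\zeta^{2i}w_i)$ and $x_i(n)\mapsto\zeta^ix_i(n)$. These actions commute with $\psi$ and $\phi$.

\begin{theorem}
The quotients of $\psi$ and of $\phi$ by these actions of $\Z/N\Z$ are both birationally conjugate to the discrete Toda lattice of type $A^{(1)}_r$ restricted to $V_N=0$, $I_1\cdots I_N=1$.
\end{theorem}

(Proof)\quad
Let $\tau_k=t_k/t_{k-1}$ as before, so that $\prod_k\tau_k=1$. Put
\begin{align*}
\Delta_{kl}=\frac{(\tau_k-\tau_l)^2}{\tau_k+\tau_l}\quad\mbox{for }\psi,\qquad
\Delta_{kl}=\frac{(\tau_k-\tau_l)^2}{\tau_k\tau_l}\quad\mbox{for }\phi.
\end{align*}
Then $1/\Delta_{i,i+1}$ equals $g_i$ and $f_i$, respectively. Set $u_N=1$ and define $\beta_1,\ldots,\beta_N$ by
\begin{align*}
u_i=\beta_1\cdots\beta_i\prod_{k<l\leq i}\Delta_{kl}\qquad(1\leq i\leq N).
\end{align*}
In these coordinates $S$ is $\beta_k\mapsto\beta_k\tau_k$. The involution $\sigma_i$, respectively $\rho_i$, exchanges $(\beta_i,\tau_i)$ with $(\beta_{i+1},\tau_{i+1})$. By theorem \ref{thm:cover}, each phase space is birational to the space of unordered tuples satisfying
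\begin{align*}
\prod_k\tau_k=1,\qquad\prod_k\beta_k\prod_{k<l}\Delta_{kl}=1.
\end{align*}
The second condition fixes the common factor of the $\beta_k$ up to an $N$-th root of unity. Hence \eqref{eq:cf} identifies the quotient by $\beta_k\mapsto\zeta\beta_k$ with the restricted Toda lattice.

It remains to identify this action. The weight $\omega_i$ is minuscule, so by proposition \ref{prop:weyl} the supports of $\hat z_i$ and $\hat x_i$ equal $W\omega_i$. By invariance, each of them is
\begin{align}
\sum_{\substack{J\subset\{1,\ldots,N\}\\ \#J=i}}\ \prod_{k\in J}\beta_k\prod_{k,l\in J,\ k<l}\Delta_{kl},
\label{eq:bures}
\end{align}
with the appropriate $\Delta_{kl}$. This is homogeneous of degree $i$ in $\beta$. Together with \eqref{eq:z}, this shows that $\beta_k\mapsto\zeta\beta_k$ is the stated action.
\qed

\begin{remark}
The sums \eqref{eq:bures} are not new. For $\phi$ they are the Hankel determinants that solve the $Q$-system \cite{DFK10}, and the assertion on $\phi$ restates that solution. For $\psi$ they occur, with the combination that defines $w_i$ in \eqref{eq:z}, in the peakon formulas of Lundmark and Szmigielski \cite{LS05}. They are Pfaffians associated with the Bures ensemble and with Toda lattices of BKP and CKP type \cite{CHLZ18,CHL18}.
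\end{remark}

\section{Concluding remarks}
\label{sec:concl}
We have presented the mutations of type $A^{(2)}_2\boxtimes X$ and the $Q$-system of type $X$ as quotients of the single map $(u,t)\mapsto(ut,t)$ by two actions of the Weyl group. Up to monomials, the two actions differ by the factors $1+t^{\alpha_i}$. The difference is invisible on a general invariant variety, which is why the conjugacy of \cite{Nobe18} persists for every $X$. On the whole phase space it is an obstruction of order at most two, and over $\C$ it vanishes exactly for $X=A_1,A_2,A_4,A_6,\ldots$. For $A_3,A_5,\ldots$, the two maps are non-conjugate cyclic coverings of the same Toda lattice.

All our statements are birational, and we have not described the special fibres of $\chi$. We have also kept the affine factor of rank 2. For an affine factor of higher rank the identities \eqref{eq:I} and \eqref{eq:II} would have to be replaced, and we leave the conjugacy problem in that setting open.

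\begin{thebibliography}{99}
\bibitem{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
\bibitem{CHL18} X.-K. Chang, X.-B. Hu and S.-H. Li, Degasperis--Procesi peakon dynamical system and finite Toda lattice of CKP type, arXiv:1712.08306.
\bibitem{CHLZ18} X.-K. Chang, X.-B. Hu, S.-H. Li and J.-X. Zhao, An application of Pfaffians to multipeakons of the Novikov equation and the finite Toda lattice of BKP type, arXiv:1712.00965.
\bibitem{CL24} Z. Chen and Z. Li, Mutation invariants of cluster algebras of rank 2, arXiv:2401.09704.
\bibitem{DFK10} P. Di Francesco and R. Kedem, $Q$-systems, heaps, paths and cluster positivity, arXiv:0811.3027.
\bibitem{FZ02} S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} {\bf 15} (2002), 497--529.
\bibitem{FH22} E. Frenkel and D. Hernandez, Weyl group symmetry of $q$-characters, arXiv:2211.09779.
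\bibitem{GP16} P. Galashin and P. Pylyavskyy, Quivers with subadditive labelings: classification and integrability, arXiv:1606.04878.
\bibitem{GKQR26} A. Grigorev, K. C. Kalidindi, A. Quintero Santander and R. Roeder, Complex dynamics perspective for birational maps of the plane arising from cluster algebra mutations, arXiv:2607.08125.
\bibitem{Henrici} P. Henrici, \emph{Applied and Computational Complex Analysis}, Vol.~1, Ch.~7, and Vol.~2, Ch.~12, Wiley, 1974 and 1977.
\bibitem{Keller13} B. Keller, The periodicity conjecture for pairs of Dynkin diagrams, \emph{Ann. of Math.} {\bf 177} (2013), 111--170.
\bibitem{KNT02} A. Kuniba, T. Nakanishi and Z. Tsuboi, The canonical solutions of the $Q$-systems and the Kirillov--Reshetikhin conjecture, arXiv:math/0105145.
\bibitem{Lee16} C.-h. Lee, Linear recurrence relations in $Q$-systems via lattice points in polyhedra, arXiv:1602.02347.
\bibitem{LS05} H. Lundmark and J. Szmigielski, Degasperis--Procesi peakons and the discrete cubic string, \emph{Int. Math. Res. Pap.} (2005), 53--116.
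\bibitem{Nobe18} A. Nobe, Birational maps conjugate to the rank 2 cluster mutations of affine types and their geometry, arXiv:1801.10320.
\bibitem{Nobe19} A. Nobe, Generators of rank 2 cluster algebras of affine types via linearization of seed mutations, arXiv:1808.08125.
\bibitem{Pylyavskyy15} P. Pylyavskyy, Zamolodchikov integrability via rings of invariants, arXiv:1506.05378.
\bibitem{Rutishauser54} H. Rutishauser, Der Quotienten-Differenzen-Algorithmus, \emph{Z. Angew. Math. Phys.} {\bf 5} (1954), 233--251.
\bibitem{Teleman22} C. Teleman, Coulomb branches for quaternionic representations, arXiv:2209.01088.
\bibitem{Williams15} H. Williams, $Q$-systems, factorization dynamics, and the twist automorphism, arXiv:1310.6624.
\end{thebibliography}

\end{document}
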